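\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\Hh}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Sharp Mixing Times for Markov Chains without Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
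\maketitle

Labels: \textit{Markov Chain Monte Carlo, Surrogates, Conductance, Minimax Rates}

\begin{abstract}
\noindent
Delayed Acceptance with Regularisation and Tempering (DART) is a
Metropolis--Hastings method that proposes from a localised surrogate density.
Kutri and Scheichl bounded its warm-start mixing time by
$\mc O(\kappa\max\{\kappa,d\})$ for $\lambda$-strongly log-concave targets with
condition number $\kappa$ in dimension $d$. We show that, at fixed warmness and
tolerance, with tempering parameter $\theta$ and surrogate gradient error $\eta$,
a suitable localisation gives a mixing time of order at most
\[
  \kappa\sqrt d+(1-2\theta)^2\kappa d+\theta^2\eta^2/\lambda .
\]
There is no logarithmic factor, and the surrogate need not be convex. Under mild
restrictions on the parameters, we prove a matching lower bound for every
localisation strength. Under the original hypotheses the exact rate is
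$\kappa\sqrt d+\kappa^2/d$. The rate $\kappa\sqrt d$ anticipated by Kutri and
Scheichl therefore holds for $\kappa\lesssim d^{3/2}$, and beyond this range it
fails for every tuning. Finally, randomising the centre of the localisation
divides the original bound by $d$. For $\kappa\le d$, no algorithm based on
target values improves on this by more than a constant factor.
\end{abstract}

\section{Motivation}

Let $\Pi$ be a probability measure on $\R^d$ with density
\begin{equation}
  \pi(x)\propto e^{-f(x)} .
\end{equation}
We wish to draw from $\Pi$ when each value of $f$ is costly, $\nabla f$ is
unavailable, and a cheap approximation $g$ of $f$ is at hand. The usual benchmark
is a $\lambda$-strongly convex $f$ with $L$-Lipschitz gradient and condition
number $\kappa=L/\lambda$.

Much is known about this benchmark when gradients can be evaluated. The
warm-start bound of order $\kappa d$ for the Metropolis-adjusted Langevin
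algorithm (MALA) \cite{DCWY19} was improved to $\kappa\sqrt d$, which is minimax
optimal up to logarithmic factors \cite{CLA21,WSC22}. A randomised step size
yields a relaxation time of order at most $\kappa\sqrt{d\log(e\kappa d)}$
\cite{Qin26}. Other gradient-based samplers depend more weakly on the dimension
\cite{CCRZ26,Ope26}. In our setting, however, one finite-difference gradient
already costs $d$ values of $f$.

Surrogate transitions \cite{Liu01} and delayed acceptance \cite{CF05} let $g$
guide the chain and consult $f$ only to correct it. Kutri and Scheichl
\cite{KS26} added tempering and a quadratic penalty around the current state.
Their method, DART, is related to locally balanced proposals \cite{Zan20} and to
the proximal proposal of \cite{MFWB22}. They proved a mixing time of order
$\kappa\max\{\kappa,d\}$ whenever the gradient error $\eta$ of the surrogate on
the bulk of $\Pi$ satisfies
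\begin{equation}\label{eq:KSfid}
  \eta^2\lesssim L\max\{1,\kappa/d\}.
\end{equation}
They expected the refinement to $\tilde{\mc O}(\kappa\sqrt d)$ to carry over from
MALA. We know of no subsequent bound for DART.

A separate line of work uses a Gaussian auxiliary variable \cite{TP18,LST21a}. If
$f-g$ is globally $\eta$-Lipschitz and suitable convexity assumptions hold, it
leads to samplers that need $\eta^2/\lambda$ queries, up to logarithmic factors
\cite{GLL22,LC26}. For globally Lipschitz potentials, each proximal step can even
be simulated exactly with a bounded expected number of values \cite{GT26}. These
algorithms differ from DART, and they assume control of the error on all of
$\R^d$.

\subsection*{Our Contributions}

Our first result is an upper bound for DART at every tempering parameter,
warmness and tolerance (Theorem~\ref{thm:upper}). It drops the assumptions of
\cite{KS26} on the convexity and the mode of the surrogate. The proof splits a
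proposal into two half steps. Conditionally on the midpoint, DART is an
independence sampler with a nearly exact proposal. This holds throughout a convex
region, which allows us to avoid the logarithmic factors in the MALA analyses
cited above.

The second result is a matching lower bound (Theorem~\ref{thm:lower}). It uses
the oscillating potentials that serve as hard instances for MALA in
\cite{CLA21,LST21b,WSC22}, together with an argument suited to non-Gaussian
proposals.

The third result shows that the dependence on dimension comes from centring the
penalty exactly at the current state. With a random centre it disappears
(Theorem~\ref{thm:recentred}), and the resulting rate is optimal among all
algorithms in a natural range (Proposition~\ref{prp:oracle}). The mechanism is
that of \cite{TP18,LST21a,GLL22}. What we add is a guarantee for a single
Metropolis correction under local fidelity, and a lower bound that allows a warm
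start.

At the fidelity level \eqref{eq:KSfid}, for fixed warmness and tolerance, the
results compare as follows. The lower bounds hold in the parameter range of
Theorem~\ref{thm:lower}.
\begin{center}
\begin{tabular}{lll}
\toprule
chain & mixing time & reference\\
\midrule
DART, $\theta=1/2$ & $\mc O(\kappa\max\{\kappa,d\})$ & \cite[Theorem 3.4]{KS26}\\
DART, $\theta=1/2$ & $\Theta(\kappa\sqrt d+\kappa^2/d)$
  & Theorems \ref{thm:upper}, \ref{thm:lower}\\
DART, best $\theta$ & $\Theta(\kappa\sqrt d+\min\{\kappa^2/d,\kappa d\})$
  & Theorems \ref{thm:upper}, \ref{thm:lower}\\
recentred DART & $\mc O(\kappa\max\{\kappa,d\}/d)$ & Theorem \ref{thm:recentred}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:prelim} fixes notation and lists the facts we quote. The results
are stated in Section~\ref{sec:dart} and proved in Section~\ref{sec:proofs}.
Appendix~\ref{app} contains a tail estimate and the treatment of finite root
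chains.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The Euclidean norm is $|\cdot|$, closed balls are $\mathbb B(x,r)$, and
$\phi_\tau$ is the density of $\mc N(0,\tau\mathbb I)$. A function is
\emph{$M$-smooth} if its gradient is $M$-Lipschitz. Its second derivatives are
then understood almost everywhere. The symbols $\lesssim$, $\gtrsim$ and $\asymp$
hide universal constants, and $c$ denotes a positive universal constant that may
change between occurrences. We set $\tv{\nu-\nu'}=\sup_A|\nu(A)-\nu'(A)|$.

\subsection{Markov Chains and Mixing Times}

A chain with transition measures $\mc T_x$ acts on measures and on functions, and
we write $T$ for both actions. A $\Pi$-reversible chain is \emph{positive} if
$\ip{F,TF}\ge0$ for all $F\in L^2(\Pi)$. Its \emph{flow} out of a set $A$ is
\[
  \mc F(A)=\int_A\mc T_x(A^{\mathrm c})\dd\Pi(x)=\mc F(A^{\mathrm c}).
\]
A probability measure $\mu$ is \emph{$\beta$-warm} if $\mu\le\beta\Pi$, a property
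that $T$ preserves. The mixing time is
$t_\delta(\mu)=\inf\{n:\tv{T^n\mu-\Pi}<\delta\}$.

\subsection{Functional Inequalities and Isoperimetry}

Let $\nu$ have an $m$-strongly convex potential. We use the Poincar\'e, Talagrand
and logarithmic Sobolev inequalities \cite{BGL14},
\begin{equation}\label{eq:FI}
  \Var_\nu F\le\frac1m\int|\nabla F|^2\dd\nu,\qquad
  \frac m2\,\mc W_2^2(\nu',\nu)\le\KL(\nu'\|\nu)
  \le\frac1{2m}\int\Big|\nabla\log\frac{\mathrm d\nu'}{\mathrm d\nu}\Big|^2\dd\nu',
\end{equation}
where $\mc W_2$ is the Wasserstein distance. We also use the concentration bound
$\nu(F>\E_\nu F+t)\le e^{-mt^2/2}$ for $1$-Lipschitz $F$. If two sets $S_1,S_2$ are
at distance at least $t$ and both have mass at least $p$, then Gaussian
isoperimetry \cite{BL96,CDWY20} gives
\begin{equation}\label{eq:iso}
  1-\nu(S_1)-\nu(S_2)\gtrsim p\min\big\{1,\,t\sqrt{m\log(1/p)}\big\}.
\end{equation}
This remains valid when $\nu$ is conditioned on a convex set.

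\section{Localised Surrogate Transitions}\label{sec:dart}

Fix $\theta\in(0,1]$ and $\gamma>0$. From the state $x$, DART \cite{KS26} draws $z$
from the measure $\Pi_x$ with density
\begin{equation}\label{eq:proposal}
  \pi_x(z)=N_x^{-1}\exp\Big(-\theta g(z)-\frac\gamma2|z-x|^2\Big),
\end{equation}
and moves to $z$ with probability
\begin{equation}\label{eq:alpha}
  \alpha(x,z)=\min\Big\{1,\ \frac{\pi(z)}{\pi(x)}\,\frac{N_x}{N_z}\,
  e^{\theta(g(z)-g(x))}\Big\}.
\end{equation}
Each step costs one value of $f$. As in the theorem of \cite{KS26}, the ratio
$N_x/N_z$, which involves only the surrogate, is taken to be exact. Draws from
$\Pi_x$ are exact as well, except in Corollary~\ref{cor:root}. We do not need to
make the chain lazy.

\subsection{A Sharp Mixing Time Guarantee for DART}

\begin{condition}\label{cnd}
The potential $f$ is $\lambda$-strongly convex and $L$-smooth, with minimiser
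$x^\star$. The surrogate $g$ is $L$-smooth. The initial measure $\mu$ is
$\beta$-warm, and $\delta\in(0,1)$. With
\[
  \ell=\log\frac{2\beta}\delta,\qquad D=\max\{d,\ell\},\qquad
  \mc K=\mathbb B\big(x^\star,3\sqrt{D/\lambda}\big),
\]
we have $|\nabla f-\nabla g|\le\eta$ on $\mc K$. We write $\chi=\eta^2/\lambda$.
\end{condition}

The hypotheses of \cite[Theorem 3.4]{KS26} imply this condition, with $D=d$, the
same ball $\mc K$, and $\chi\lesssim\kappa\max\{1,\kappa/d\}$.

\begin{theorem}\label{thm:upper}
There is a universal constant $C$ with the following property. Assume
Condition~\ref{cnd}, and let $\theta\in(0,1]$ and
\[
  \gamma\ge\gamma_0:=C\big(L\sqrt D+(1-2\theta)^2LD+\theta^2\eta^2\big).
\]
Then DART satisfies $t_\delta(\mu)\le N$ for an integer
\begin{equation}\label{eq:general}
  N\asymp\Big(\frac\gamma\lambda+\ell\,e^{CL\sqrt{D\ell}/\gamma}\Big)
  \log\frac{4\ell}\delta .
\end{equation}
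In particular, with $\Lambda=\log(e\kappa D/\ell)$ and
$\gamma=\gamma_0+4CL\sqrt{D\ell}/\Lambda$,
\begin{equation}\label{eq:tuned}
  t_\delta(\mu)\lesssim
  \Big[\kappa\sqrt D\Big(1+\frac{\sqrt\ell}\Lambda\Big)
  +(1-2\theta)^2\kappa D+\theta^2\chi\Big]\log\frac{4\ell}\delta .
\end{equation}
\end{theorem}

Under the hypotheses of \cite{KS26}, which include $\theta=1/2$, the bound
\eqref{eq:tuned} never exceeds a constant multiple of their bound
$\kappa\max\{\kappa,d\}\,\ell$. If also $\ell\le\log^2(e\kappa d)$, then
$\sqrt\ell\le4\Lambda$, and we obtain
\[
  t_\delta(\mu)\lesssim\Big(\kappa\sqrt d+\frac{\kappa^2}d\Big)
  \log\frac{4\ell}\delta .
\]
The rate $\kappa\sqrt d$ persists for errors as large as $\eta^2\asymp L\sqrt d$.

In practice, a draw from $\Pi_x$ is replaced by $n$ steps of a \emph{root chain}.
We adopt \cite[Condition 3.3]{KS26}: from a $\beta_x$-warm start, the root chain
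is within $\varepsilon$ of $\Pi_x$ once
$n\gtrsim d^\omega\tilde\kappa^{\tilde\omega}\log(2\beta_x/\varepsilon)$. Here
$\tilde\kappa$ bounds the condition numbers of the $\Pi_x$, and
$\omega,\tilde\omega$ are fixed exponents.

\begin{corollary}\label{cor:root}
In Theorem~\ref{thm:upper}, let the proposals come from such root chains, started
from $\mc N(x,(2(\gamma+L))^{-1}\mathbb I)$. Put $D'=\max\{D,\log N\}$, and let
$\eta'$ be the maximum of $|\nabla f-\nabla g|$ on
$\mathbb B(x^\star,3\sqrt{D'/\lambda})$. Then $t_\delta(\mu)\le N$ still holds if
\[
  n\gtrsim d^\omega\big(D'+\theta^2\eta'^2/\gamma\big).
\]
For $N\le e^D$ this reads $n\gtrsim d^\omega D$. In every case
$\eta'\le\eta+6L\sqrt{D'/\lambda}$.
\end{corollary}

The lower bound holds even within the smaller class of surrogates considered in
\cite{KS26}.

\begin{theorem}\label{thm:lower}
There are universal constants $C,c>0$ with the following property. Let $d\ge C$,
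$\kappa\ge3$, $\beta\ge2$, $\delta\le1/25$, $\ell\le d$ and
$\kappa\le\chi\le\kappa^2d$. Let $\theta\in(0,1]$ and $\gamma>0$ be arbitrary. If
$\theta>1/2$, assume also that $\kappa\ge C\log d$. Then there are $f,g,\mu$
satisfying Condition~\ref{cnd}, with $g$ being $\lambda$-strongly convex and
minimised in $\mc K$, such that
\begin{equation}\label{eq:lower}
  t_\delta(\mu)\gtrsim
  \Big[\kappa\sqrt d\Big(1+\frac{\sqrt\ell}{\log(\kappa d)}\Big)
  +(1-2\theta)^2\kappa d+\theta^2\chi\Big]\log\frac1\delta .
\end{equation}
If $\theta=1/2$ and $\kappa\le e^{cd}$, then \eqref{eq:lower} also holds for
$0\le\chi<\kappa$, with $g=f$.
\end{theorem}

\begin{remark}
Fix $\beta\ge2$ and $\delta\le1/25$, and take $\chi=\kappa\max\{1,\kappa/d\}$, with
$d$ large and $\kappa\ge C\log d$. Minimising over $\theta$ in the two theorems
gives
\[
  \inf_{\theta,\gamma}\ \sup_{f,g,\mu}\ t_\delta(\mu)\asymp
  \begin{cases}
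    \kappa\sqrt d, & \kappa\le d^{3/2},\\
    \kappa^2/d, & d^{3/2}\le\kappa\le d^2,\\
    \kappa d, & \kappa\ge d^2,
  \end{cases}
\]
with constants depending only on $\beta$ and $\delta$. The choice $\theta=1/2$ is
optimal in the first two regimes. In the third, one should take $\theta$ small and
accept the random-walk rate.
\end{remark}

\begin{remark}
The bounds \eqref{eq:tuned} and \eqref{eq:lower} agree up to universal constants,
including their dependence on $\beta$ and $\delta$, when $\ell\le\sqrt d$ and
$\log\beta\le1/\delta$. Elsewhere in the range of Theorem~\ref{thm:lower} they
differ by a factor $\mc O(\log^2\ell)$, which we have not removed. As in the
minimax results for MALA, the hard instance may depend on the tuning.
\end{remark}

\subsection{Randomising the Centre}

In \emph{recentred DART}, we first draw $y\sim\mc N(x,\gamma^{-1}\mathbb I)$. We then
draw $z\sim\Pi_y$ with $\theta=1$, and accept $z$ with probability
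\[
  \min\big\{1,\,e^{(f-g)(x)-(f-g)(z)}\big\}.
\]
This is a Metropolis-within-Gibbs form of the auxiliary samplers in
\cite{TP18,LST21a}. It uses one value of $f$ per step and no normalisation
constants.

\begin{theorem}\label{thm:recentred}
There is a universal constant $C$ such that, under Condition~\ref{cnd} and for
$\gamma\ge C(L+\eta^2)$, recentred DART satisfies
\[
  t_\delta(\mu)\lesssim
  \Big(\frac\gamma\lambda+\ell\,e^{C\eta\sqrt{\ell/\gamma}}\Big)\log\frac{4\ell}\delta .
\]
For fixed $\beta,\delta$ and $\gamma=C(L+\eta^2)$, this is $\mc O(\kappa+\chi)$.
\end{theorem}

For $\kappa\le\chi\le d$, the next result shows that this rate is optimal. Gopi,
Lee and Liu \cite{GLL22} proved a related bound with linear perturbations,
without a warm start.

\begin{proposition}\label{prp:oracle}
There is a universal $\delta_0>0$ with the following property. Let
$g=\frac\lambda2|\cdot|^2$. Suppose that a randomised algorithm receives one draw
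from $\mu$, evaluates $f$ at no more than $k$ points, and returns a point whose law
is within $\delta_0$ of $\Pi$ in total variation. If it does so for every
$f=g-\ip{a,\cdot}$ with $|a|\le\min\{\eta,\sqrt{\lambda d}\}$ and every $2$-warm
$\mu$, then $k+1\gtrsim\min\{\chi,d\}$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We first turn flow bounds into mixing bounds. We then place both algorithms in a
common two-stage form, and bound the flow under two hypotheses on acceptance.
Verifying these hypotheses gives the upper bounds. The lower bounds come last.

The following lemma uses the curve of Lov\'asz and Simonovits \cite{LS93}. The
doubly logarithmic dependence on $\beta$ is familiar from \cite{CDWY20}, and
positivity also replaces laziness in \cite{Bal26}. Throughout, let
\[
  s=\frac\delta{4\beta},\qquad u(p)=\big(\min\{p,1-p\}-s\big)_+ .
\]
Note that $\log(1/s)\le2\ell$.

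\begin{lemma}\label{lem:mix}
Let $T$ be $\Pi$-reversible and positive, and let $0<\varrho\le(2\ell)^{-1/2}$.
Suppose that $\mc F(A)\ge\varrho\,u\sqrt{\log(1/u)}$ whenever $u=u(\Pi(A))\ge s$.
Then $\tv{T^n\mu-\Pi}<5\delta/8$ for every $\beta$-warm $\mu$ and all
$n\gtrsim\varrho^{-2}\log(4\ell/\delta)$.
\end{lemma}

\begin{proof}
Let $G_n(p)$ be the supremum of $\int\zeta\dd(T^n\mu)-p$ over
$\zeta\colon\R^d\to[0,1]$ with $\int\zeta\dd\Pi=p$. Since $\Pi$ has no atoms and
$T^n\mu\ll\Pi$, indicators attain the supremum. Warmness gives
$G_n(p)\le\beta\min\{p,1-p\}$. We claim that, for $a>0$ and $b\in(0,1)$,
\begin{equation}\label{eq:step}
  G_n\le2\beta s+a\,u^b\quad\Longrightarrow\quad
  G_{n+1}\le2\beta s+a\,u^{b+b(1-b)\varrho^2/2}.
\end{equation}
The conclusion is immediate where $u(p)<s$. Otherwise, take $A$ of mass $p$, and
put $u=u(p)$, $\zeta=T\one_A$ and $q=\varrho\sqrt{\log(1/u)}\le1$. Positivity gives
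$T^2\le T$, so
\[
  \int\zeta(1-\zeta)\dd\Pi=p-\ip{\one_A,T^2\one_A}\ge\mc F(A)\ge qu .
\]
For a suitable $t\in[0,1]$, the functions $\zeta\pm t\zeta(1-\zeta)$ therefore have
$\Pi$-integrals $p\pm qu$. They take values in $[0,1]$ and average to $\zeta$.
Hence
\[
  G_{n+1}(p)\le\frac{G_n(p-qu)+G_n(p+qu)}2
  \le2\beta s+a\,u^b\,\frac{(1-q)^b+(1+q)^b}2 .
\]
By the binomial series, the last fraction is at most
$1-b(1-b)q^2/2\le u^{b(1-b)\varrho^2/2}$. This proves \eqref{eq:step}.

With $b_0=1/(4\ell)$, we have
$G_0\le\beta s+\min\{1,\beta u\}\le\beta s+2u^{b_0}$. While $b\le1/2$, each step
multiplies $b$ by at least $1+\varrho^2/4$. So $G_n\le\delta/2+2\sqrt u$ after
$\mc O(\varrho^{-2}\log(4\ell))$ steps. From then on we keep $b=1/2$. Since
$u\le1/2$, each further step multiplies $a$ by $2^{-\varrho^2/8}$, and the result
follows.
\end{proof}

\subsection{Localised Measures and Two-Stage Chains}

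For $\tau>0$ and a potential $V$, define
\[
  \Hh V=-\log(\phi_\tau*e^{-V}),\qquad
  \Gamma^V_y(\mathrm dz)=\phi_\tau(z-y)\,e^{\Hh V(y)-V(z)}\dd z .
\]

\begin{lemma}\label{lem:local}
Let $V$ be $M$-smooth with $M\tau\le1/2$, and let $Z\sim\Gamma^V_y$. Then
$\Gamma^V_y$ is $(2\tau)^{-1}$-strongly log-concave, and the following hold.
\begin{enumerate}
\item[(i)] $S:=\E|Z-y|^2\le4\tau d+4\tau^2|\nabla V(y)|^2$.
\item[(ii)] $\nabla\Hh V(y)=(y-\E Z)/\tau=\E\nabla V(Z)$, so that
$|\nabla\Hh V(y)-\nabla V(y)|\le M\sqrt S$. Moreover, $\Hh V$ is $2M$-smooth.
\item[(iii)] For $F$ of polynomial growth,
$|\nabla_y\E F(Z)|^2\le2\tau^{-1}\Var F(Z)$. If $V$ is convex, the factor $2$ can
be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hessian of the potential of $\Gamma^V_y$ has eigenvalues in
$[\tau^{-1}-M,\tau^{-1}+M]$. Integration by parts gives
\[
  d=\E\ip{Z-y,\nabla V(Z)+(Z-y)/\tau}
  \ge\frac S{2\tau}-|\nabla V(y)|\sqrt S
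  \ge\frac S{4\tau}-\tau|\nabla V(y)|^2,
\]
which is (i). Differentiating either factor of the convolution gives the
identities in (ii). Differentiating once more gives
$\nabla^2\Hh V=\tau^{-1}\mathbb I-\tau^{-2}\Cov Z$. By the Cram\'er--Rao and
Poincar\'e inequalities,
\[
  (\tau^{-1}+M)^{-1}\mathbb I\preceq\Cov Z\preceq(\tau^{-1}-M)^{-1}\mathbb I,
\]
so $\|\nabla^2\Hh V\|\le2M$. For (iii), apply Cauchy--Schwarz to
$\nabla_y\E F(Z)=\tau^{-1}\Cov(F(Z),Z)$. Here $\Cov Z\preceq2\tau\mathbb I$, and
$\Cov Z\preceq\tau\mathbb I$ for convex $V$.
\end{proof}

Given potentials $\psi$ and $\varphi$, the \emph{two-stage chain} draws
$Y\sim\Gamma^\psi_x$ and then $Z\sim\Gamma^\varphi_Y$. It accepts $Z$ with
probability $\min\{1,e^{W(x)-W(Z)}\}$, where
\[
  W=f-\Hh\psi-\varphi .
\]
Recentred DART is the case $\tau=1/\gamma$, $\psi=0$, $\varphi=g$. DART itself is
the case
\begin{equation}\label{eq:split}
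  \tau=\frac1{2\gamma},\qquad\varphi=\theta g,\qquad\psi=\Hh\varphi .
\end{equation}
Indeed, the factors $e^{-\psi(y)}$ and $e^{\Hh\varphi(y)}$ then cancel, so $Z$ has
density $\phi_{2\tau}(z-x)e^{\Hh\psi(x)-\varphi(z)}=\pi_x(z)$. Thus
$N_x\propto e^{-\Hh\psi(x)}$, and the acceptance probability is \eqref{eq:alpha}.

Let the current state be $X\sim\Pi$. The density of $(X,Y)$ is proportional to
$e^{-(\varphi+W)(x)}\phi_\tau(y-x)e^{-\psi(y)}$. Hence the law of $Y$ is
\[
  \rho\propto e^{-U},\qquad U=\psi+\Hh(\varphi+W),
\]
and the law of $X$ given $Y=y$ is $\Gamma^{\varphi+W}_y$. Write $p_y$ and
$p'_y\propto e^{-W}p_y$ for the densities of $\Gamma^\varphi_y$ and
$\Gamma^{\varphi+W}_y$. In stationarity, accepted moves from $x$ to $z$ have density
\begin{equation}\label{eq:mixture}
  \int\min\big\{p'_y(x)p_y(z),\,p_y(x)p'_y(z)\big\}\dd\rho(y).
\end{equation}
This is symmetric, so the chain is $\Pi$-reversible. The integrand is a multiple of
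\[
  p_y(x)p_y(z)\int_0^\infty\one\{t<e^{-W(x)}\}\,\one\{t<e^{-W(z)}\}\dd t,
\]
which is a positive semidefinite kernel. Rejections contribute a non-negative term
to $\ip{F,TF}$, so the chain is positive. Neither fact requires $\tau$ to be small.

We write $\E_x$ and $\Pr_x$ for expectation and probability given $X=x$. We also
let $X'\sim\Gamma^{\varphi+W}_Y$ be conditionally independent of $(X,Z)$ given $Y$,
and we set
\[
  \epsilon(y)=\tv{\Gamma^\varphi_y-\Gamma^{\varphi+W}_y}.
\]

\begin{proposition}\label{prp:flow}
Let $f$ be $\lambda$-strongly convex, and let $\psi,\varphi$ be
$(2\tau)^{-1}$-smooth. Let $\Omega$ be convex, and let $B\subset\Omega$ satisfy
$\Pi(\Omega^{\mathrm c}\cup B)\le s$. Suppose that, for some $R\ge0$,
\begin{enumerate}
\item[(H1)] $\E_x\epsilon(Y)\le1/45$ for all $x\in\Omega$;
\item[(H2)] $\Pr_x\big(W(Z)-W(x)>R\big)\le1/6$ for all $x\in\Omega\setminus B$.
\end{enumerate}
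Then $\tv{T^n\mu-\Pi}<5\delta/8$ for every $\beta$-warm $\mu$ and all
\[
  n\gtrsim\Big(\frac1{\lambda\tau}+\ell e^{2R}\Big)\log\frac{4\ell}\delta .
\]
\end{proposition}

Hypothesis (H1) has no exceptional set. For this reason, the mass of $B$ need not
be small in comparison with the step size.

\begin{proof}
Fix $A$ with $u=u(\Pi(A))>0$. Put $v(y)=\Gamma^\varphi_y(A)$ and
$w(x)=\E_xv(Y)=\Pr_x(Z\in A)$. Partition $\Omega$ into $S_1$, where $w>2/3$, $S_2$,
where $w<1/3$, and the remainder $S_3$.

By \eqref{eq:mixture}, we have $\mc F(A)=\int\E_xk(Y)\dd\Pi(x)$, where $k(y)\ge0$ is
the integral over $A\times A^{\mathrm c}$ of the minimum in \eqref{eq:mixture}. It
satisfies
\[
  k(y)\ge\int_A\min\{p_y,p'_y\}\cdot\int_{A^{\mathrm c}}\min\{p_y,p'_y\}
  \ge v(y)(1-v(y))-\epsilon(y).
\]
Lemma~\ref{lem:local}(iii) gives $|\nabla v|^2\le2v(1-v)/\tau$. The Poincar\'e
inequality for $\Gamma^\psi_x$ then yields
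\[
  w(x)(1-w(x))=\Var_xv(Y)+\E_x[v(1-v)(Y)]\le5\,\E_x[v(1-v)(Y)].
\]
On $S_3$ the left side is at least $2/9$. By (H1), $\E_xk(Y)\ge1/45$ there, and so
\begin{equation}\label{eq:wall}
  \mc F(A)\ge\Pi(S_3)/45 .
\end{equation}

If $x\in(A\cap\Omega)\setminus(B\cup S_1)$, then $\Pr_x(Z\notin A)\ge1/3$, and (H2)
gives $\mc T_x(A^{\mathrm c})\ge e^{-R}/6$. Hence
$\Pi(S_1)\ge\Pi(A)-s-6e^R\mc F(A)$. In the same way,
$\Pi(S_2)\ge\Pi(A^{\mathrm c})-s-6e^R\mc F(A)$. Thus either
$\mc F(A)\ge e^{-R}u/12$, or both sets have mass at least $u/2$.

Consider the second case. Lemma~\ref{lem:local}(iii) gives
$|\nabla w|^2\le1/(2\tau)$, so $S_1$ and $S_2$ are at distance at least
$\sqrt{2\tau}/3$. We apply \eqref{eq:iso} to $\Pi(\cdot\mid\Omega)$, and use
$\Pi(\Omega)\ge3/4$ and \eqref{eq:wall}. In both cases we obtain
\[
  \mc F(A)\gtrsim u\min\big\{e^{-R},\sqrt{\lambda\tau\log(1/u)}\big\}.
\]
Since $\log(1/u)\le2\ell$ for $u\ge s$, Lemma~\ref{lem:mix} applies with
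$\varrho^2=c\min\{\lambda\tau,e^{-2R}/\ell\}$.
\end{proof}

\subsection{Bounding the Acceptance Probability}

We now assume the hypotheses of Theorem~\ref{thm:upper} with $C\ge5$, and use
\eqref{eq:split}. The implicit constants in this subsection do not depend on $C$.
Define
\[
  \sigma^2=L^2\tau^2D+\tau\big((1-2\theta)^2LD+\theta^2\eta^2\big)\le1/C .
\]
We have $L\tau\le1/10$. By Lemma~\ref{lem:local}(ii), the functions $\varphi$,
$\psi$, $\Hh\psi$, $\varphi+W$, $W$ and $U$ are smooth with constants $L$, $2L$,
$4L$, $5L$, $6L$ and $12L$, respectively. Let
\[
  \Omega=\mc K\cap\{f\le f(x^\star)+12D\}.
\]
By Lemma~\ref{lem:tail}, this convex set satisfies
$\Pi(\Omega^{\mathrm c})\le\frac12e^{-2D}\le s/2$, and $|\nabla f|^2\le24LD$ on it.
Finally, let
\[
  j(y)=\int W\,(p_y-p'_y)=\KL(p_y\|p'_y)+\KL(p'_y\|p_y).
\]

\begin{lemma}\label{lem:moments}
For every $x\in\Omega$,
\begin{align}
  \E_x\big[|Y-x|^2+|Z-Y|^2+|X'-Y|^2\big]&\lesssim\tau D,\label{eq:disp}\\
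  \tau\,\E_x\big[|\nabla W(Y)|^2+|\nabla W(Z)|^2+|\nabla W(X')|^2\big]
  &\lesssim\sigma^2,\label{eq:grad}\\
  \E_x\epsilon(Y)^2\le\E_xj(Y)&\lesssim\sigma^2.\label{eq:j}
\end{align}
\end{lemma}

\begin{proof}
We have $\nabla f-2\nabla\varphi=(1-2\theta)\nabla f+2\theta(\nabla f-\nabla g)$. At
$x$, this gives $\tau|\nabla f-2\nabla\varphi|^2\lesssim\sigma^2$, and hence
$\tau|\nabla\varphi|^2\lesssim D$. Apply Lemma~\ref{lem:local}(i) and (ii), first to
$\varphi$ and then to $\psi$, to obtain
\[
  |\nabla\psi(x)-\nabla\varphi(x)|+|\nabla\Hh\psi(x)-\nabla\psi(x)|
  \lesssim L\sqrt{\tau D}.
\]
Since $\nabla W=(\nabla f-2\nabla\varphi)+(\nabla\varphi-\nabla\Hh\psi)$, it follows
that $\tau|\nabla W(x)|^2\lesssim\sigma^2$. In particular, the gradients of $\psi$,
$\varphi$ and $\varphi+W$ at $x$ all have squared norm $\lesssim D/\tau$.

Lemma~\ref{lem:local}(i) now bounds $\E_x|Y-x|^2$. By smoothness, the three
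gradients at $Y$ also have mean square $\lesssim D/\tau$. A second use of (i)
completes \eqref{eq:disp}. The smoothness of $W$ then gives \eqref{eq:grad}. The
logarithmic Sobolev inequality yields $j(y)\le\tau\int|\nabla W|^2(p_y+p'_y)$, and
Pinsker's inequality yields $\epsilon^2\le j$. This proves \eqref{eq:j}.
\end{proof}

It remains to control $m(x)=\E_xW(Z)-W(x)$, the mean of the negative
log-acceptance ratio. At individual states it can be of order $\sqrt d$, but such
states are rare.

\begin{lemma}\label{lem:mean}
There is a universal constant $C_1$ such that
\[
  B=\big\{x\in\Omega:\ m(x)>C_1(\sigma^2+L\tau\sqrt{D\ell})\big\}
\]
satisfies $\Pi(B)\le s/2$.
\end{lemma}

\begin{proof}
Let $B'\subset\Omega$ be any set with $\Pi(B')\ge s/2$, and put
$\nu=\Pi(\cdot\mid B')$. Then $\KL(\nu\|\Pi)\le3\ell$. It suffices to show that
$\int m\dd\nu\lesssim\sigma^2+L\tau\sqrt{D\ell}$. We write $\E_\nu$ for expectation
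with $X\sim\nu$.

Let $\bar x(y)$ be the mean of $p'_y$, and put
$\mc LW=\Delta W-\ip{\nabla U,\nabla W}$. By Lemma~\ref{lem:local}(ii),
$\nabla U(y)=\nabla\psi(y)+(y-\bar x(y))/\tau$. Integration by parts under
$\Gamma^\psi_x$ gives
\[
  \E_x\Delta W(Y)=\E_x\ip{\nabla W(Y),\nabla\psi(Y)+(Y-x)/\tau}.
\]
Hence $\tau\E_x\mc LW(Y)=\E_x\ip{\nabla W(Y),\bar x(Y)-x}$. With
$r_y(z)=W(z)-\ip{\nabla W(y),z}$, we obtain
\begin{equation}\label{eq:three}
  \int m\dd\nu=\E_\nu j(Y)+\tau\,\E_\nu\mc LW(Y)+\E_\nu\big[r_Y(X')-r_Y(X)\big].
\end{equation}
The first term is $\lesssim\sigma^2$ by \eqref{eq:j}.

For the second term, let $t=\sqrt{\ell/D}/(12L)$. Then $\|t\nabla^2W\|\le1/2$, so
$y\mapsto y+t\nabla W(y)$ is a bi-Lipschitz bijection of $\R^d$. We change variables,
and use the smoothness of $U$ together with $\log(1+a)\ge a-a^2$ for $|a|\le1/2$:
\begin{align*}
  1&=\int e^{U(y)-U(y+t\nabla W(y))}\det\big(\mathbb I+t\nabla^2W(y)\big)\dd\rho(y)\\
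   &\ge\int\exp\big(t\,\mc LW-6Lt^2|\nabla W|^2-36L^2t^2d\big)\dd\rho .
\end{align*}
When $X\sim\nu$, the law of $Y$ has relative entropy at most $3\ell$ with respect to
$\rho$. The variational formula for relative entropy and \eqref{eq:grad} give
\[
  \tau\,\E_\nu\mc LW(Y)\le\frac{3\ell\tau}t+6Lt\tau\,\E_\nu|\nabla W(Y)|^2+36L^2t\tau d
  \lesssim L\tau\sqrt{D\ell}+\sigma^2 .
\]

For the third term, let $\nu_y$ be the law of $X$ given $Y=y$ when $X\sim\nu$. The
chain rule gives $\E_\nu\KL(\nu_Y\|p'_Y)\le3\ell$. By Talagrand's inequality,
$\E_\nu\mc W_2^2(\nu_Y,p'_Y)\le12\tau\ell$. Moreover,
\[
  |r_y(x')-r_y(x)|\le6L\big(|x-y|+|x'-y|\big)|x-x'| .
\]
For each $y$, we evaluate $\int r_y\,p'_y-\int r_y\dd\nu_y$ under an optimal
coupling. Cauchy--Schwarz and \eqref{eq:disp} then bound the third term in
\eqref{eq:three} by a multiple of $L\sqrt{\tau D}\sqrt{\tau\ell}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

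If $C$ is large enough, \eqref{eq:j} gives (H1). The measure $\Pi_x$ is
$(4\tau)^{-1}$-strongly log-concave. By \eqref{eq:FI} and \eqref{eq:grad},
$\Var_xW(Z)\lesssim\sigma^2$ on $\Omega$, and for large $C$ this variance is at most
$1/6$. Chebyshev's inequality now gives (H2), with $B$ from Lemma~\ref{lem:mean} and
\[
  R=1+C_1\big(\sigma^2+L\tau\sqrt{D\ell}\big).
\]
We also take $C\ge C_1$. Proposition~\ref{prp:flow} then yields
$\tv{T^N\mu-\Pi}<5\delta/8$, with $N$ as in \eqref{eq:general}.

For the stated choice of $\gamma$, the exponent in \eqref{eq:general} is at most
$\Lambda/4$. On the other hand,
\[
  \frac\gamma\lambda\ge\frac{\kappa\sqrt{D\ell}}\Lambda
  \ge\frac{\ell\,e^{(\Lambda-1)/2}}\Lambda\gtrsim\ell\,e^{\Lambda/4}.
\]
The term $\gamma/\lambda$ therefore dominates, which proves \eqref{eq:tuned}. \qed

\subsection{Proof of Theorem~\ref{thm:recentred}}

Here $\tau=1/\gamma$, $\psi=0$, $W=f-g$ and $\varphi+W=f$. Take $\Omega=\mc K$.
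Translate so that $x^\star=0$, and let $r$ be the radius of $\mc K$. Integration by
parts under $\Gamma^f_y$ gives
\[
  d=\E\ip{X',\nabla f(X')+(X'-y)/\tau}
  \ge\lambda\E|X'|^2+\frac{\E|X'|^2-|y|^2}{2\tau}.
\]
For $x\in\mc K$, averaging over $Y$ gives
$\E_x|X'|^2\le(r^2+3\tau d)/(1+2\lambda\tau)\le r^2$.

Given $Y$, the variance of $|X'|$ is at most $\tau$. By
Lemma~\ref{lem:local}(iii), its conditional mean is a $1$-Lipschitz function of $Y$.
Hence $\Var_x|X'|\le2\tau$. Since $\E_x|X'|\le r$, the distance $\Xi$ from $X'$ to
$\mc K$ satisfies $\E_x\Xi^2\le2\tau$. We have $|\nabla W(X')|\le\eta+2L\Xi$, so
Pinsker's inequality and \eqref{eq:FI} give
\[
  \E_x\epsilon(Y)^2\le\frac\tau2\,\E_x|\nabla W(X')|^2\le\tau\eta^2+8L^2\tau^2 .
\]
This proves (H1) for large $C$.

Let $\tilde W$ be the composition of $W$ with the projection onto $\mc K$. It is
$\eta$-Lipschitz and agrees with $W$ on $\mc K$. When $X\sim\Pi$, the points $X$ and
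$X'$ are, given $Y$, independent draws from one $\tau^{-1}$-strongly log-concave law.
With $R=1+2\eta\sqrt{\tau\log(40/s)}$, concentration gives
\[
  \Pr\big(\tilde W(X')-\tilde W(X)>R-1\big)\le s/40 .
\]
By Markov's inequality, the probability of this event given $X=x$ is at most $1/20$
for all $x\in\mc K$ outside a set $B$ with $\Pi(B)\le s/2$.

Next, $|W-\tilde W|(X')\le\eta\Xi+L\Xi^2$. For $x\in\mc K$ and large $C$, this exceeds
$1$ with probability at most $1/20$. By (H1), the laws of $Z$ and $X'$ given $x$ are
within $1/45$ in total variation. Since $1/20+1/20+1/45<1/6$, hypothesis (H2) holds.
Proposition~\ref{prp:flow} completes the proof, because $\log(40/s)\lesssim\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $h=1/\gamma$, $M=\min\{Lh,1\}$ and $\vartheta=|1-2\theta|$. It suffices to prove
the bound for the largest of the four terms
\[
  \theta^2\chi,\qquad\vartheta^2\kappa d,\qquad\kappa\sqrt d,\qquad
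  \frac{\kappa\sqrt{d\ell}}{\log(\kappa d)} .
\]
We use the product instances
\[
  f(x)=\frac\lambda2x_1^2+\frac{a_2}2x_2^2+\sum_{i=3}^df_0(x_i),\qquad
  g(x)=f(x)+\eta x_2,
\]
where $a_2=\lambda\max\{1,\sqrt{\chi/d}\}\in[\lambda,L]$, and $f_0$ is chosen below
with $\lambda\le f_0''\le L$. The minimisers of $f$ and $g$ are at distance
$\eta/a_2\le\sqrt{d/\lambda}$, so these instances are admissible.

\paragraph{Reduction to one coordinate.}
The density $J(x,z)=\pi(x)\pi_x(z)$ is a product of factors $J_i(x_i,z_i)$. We write
$J^*(x,z)=J(z,x)$, and likewise for the factors. Define
\[
  b_i(x_i)=\E_{J_i}\Big[\sqrt{J_i^*/J_i}\ \Big|\ x_i\Big],\qquad
  \mc A_i=\iint\sqrt{J_iJ_i^*}=\E_\Pi b_i\le1 .
\]
For the identical coordinates $i\ge3$, we write $b$ and $\mc A$, and we denote their
marginal law by $\nu_0\propto e^{-f_0}$.

Let $F(x)=\sin(\sqrt\lambda x_1)$. Under $\Pi$ it has mean zero and variance
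$v_0=(1-e^{-2})/2$. Put $\mc E=\ip{F,F-TF}$. The measure $\mu=(1+F)\Pi$ is $2$-warm.
By positivity and Jensen's inequality for the spectral measure of $F$,
\[
  \tv{T^n\mu-\Pi}\ge\tfrac12\ip{F,T^nF}\ge\tfrac{v_0}2(1-\mc E/v_0)^n .
\]
If $\mc E\le1/5$, this is at least $\frac15e^{-5n\mc E}$, so
$t_\delta(\mu)\gtrsim\mc E^{-1}\log(1/\delta)$. It is thus enough to bound $\mc E$ by
a multiple of the reciprocal of the largest term. The condition $\mc E\le1/5$ then
holds because $d\ge C$.

\paragraph{The fidelity term.}
In a quadratic coordinate of curvature $a$, the increment $z_i-x_i$ is Gaussian under
$J_i$, with variance
\[
  \frac h{1+\theta ah}+\frac{\theta^2ah^2}{(1+\theta ah)^2}\le\frac{2h}{1+\theta ah}.
\]
Its mean is $0$ for $i=1$ and $-\theta\eta h/(1+\theta a_2h)$ for $i=2$. From
$\min\{J,J^*\}\le\sqrt{JJ^*}$ and $\sqrt{J_1J_1^*}\le(J_1+J_1^*)/2$, we obtain
\begin{equation}\label{eq:E1}
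  \mc E=\frac12\iint(F(z)-F(x))^2\min\{J,J^*\}
  \le\min\{\lambda h,2\}\,\mc A_2\,\mc A^{d-2}.
\end{equation}
Passing from $J_2$ to $J_2^*$ reverses the sign of the increment. The Hellinger
affinity $\mc A_2$ is at most the affinity of the two laws of the increment. Hence
\begin{equation}\label{eq:A2}
  \mc A_2\le\exp\Big(-\frac{\theta^2\eta^2h}{4(1+\theta a_2h)}\Big)
  \le\exp\Big(-\frac18\min\{\theta^2\eta^2h,\ \theta\chi'\}\Big),
\end{equation}
where $\chi'=\eta^2/a_2=\min\{\chi,\sqrt{\chi d}\}\ge\sqrt\chi$. Both
$\lambda h\,e^{-\theta^2\eta^2h/8}$ and $e^{-\theta\sqrt\chi/8}$ are
$\lesssim(\theta^2\chi)^{-1}$. Since $\chi\ge\kappa$, we conclude that
\begin{equation}\label{eq:E2}
  \mc E\lesssim\min\Big\{\lambda h,\frac1{\theta^2\chi}\Big\}\mc A^{d-2}
  \le\frac{\min\{Lh,\theta^{-2}\}}\kappa\,\mc A^{d-2}.
\end{equation}
The first inequality settles the term $\theta^2\chi$, for any admissible $f_0$.

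\paragraph{The tempering term.}
Take $f_0(x)=ax^2/2$. Then $J_3$ is a centred Gaussian density. Its precision matrix
has diagonal entries $P=a+\gamma^2/Q$ and $Q=\gamma+\theta a$, off-diagonal entries
$-\gamma$, and determinant $aQ$. A Gaussian integral gives
\begin{equation}\label{eq:gauss}
  \mc A^{-2}=1+\frac{(P-Q)^2}{4aQ}
  =1+\frac{ah\,\big(1-2\theta+k(a)\big)^2}{4(1+\theta ah)},\qquad
  k(a)=\frac{\theta^2ah}{1+\theta ah}.
\end{equation}

Suppose first that $\theta\le1/2$. Take $a=L$ and put $M'=\min\{Lh,1/\theta\}$. Then
$\mc A^{-2}\ge1+\vartheta^2M'/8$ and $\min\{Lh,\theta^{-2}\}\le\max\{M',M'^2\}$. If
$M'\le4$, then \eqref{eq:E2} gives
\[
  \mc E\lesssim\kappa^{-1}M'e^{-cd\vartheta^2M'}\lesssim(\vartheta^2\kappa d)^{-1}.
\]
If $M'>4$, then $\vartheta>1/2$, and
$\mc E\lesssim\kappa^{-1}M'^2(1+M'/32)^{-(d-2)/2}\lesssim(\kappa d)^{-1}$.

Suppose next that $\theta>1/2$ and $h\le1/(2\lambda)$. Put
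$a_0=\min\{L,1/h\}\ge2\lambda$. Since $k(a_0/2)\le\frac23k(a_0)$, one of the choices
$a\in\{a_0,a_0/2\}$ has $|k(a)-\vartheta|\ge\vartheta/5$. For this choice,
\eqref{eq:gauss} gives $\mc A^{-2}\ge1+c\vartheta^2M$. Hence
$\mc E\lesssim\kappa^{-1}Me^{-cd\vartheta^2M}\lesssim(\vartheta^2\kappa d)^{-1}$.

Finally, suppose that $\theta>1/2$ and $h>1/(2\lambda)$. By \eqref{eq:E1} and
\eqref{eq:A2}, $\mc E\le2e^{-\chi'/64}$. The assumption $\kappa\ge C\log d$ ensures
that $\chi'\ge\min\{\kappa,\sqrt{\kappa d}\}\ge64\log(\kappa d)$, so
$\mc E\le2/(\kappa d)$.

\paragraph{The term $\kappa\sqrt d$.}
For this term and the next we may assume $\theta\in[1/4,3/4]$, since otherwise the
tempering term is larger. For a large universal constant $C_0$, take
\[
  f_0(x)=\frac L3x^2-\varepsilon\cos(\omega_0x),\qquad
  \omega_0^2=C_0\max\{\gamma,L\},\qquad
  \varepsilon=\frac L{3\omega_0^2}=\frac M{3C_0}.
\]
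Then $L/3\le f_0''\le L$. We claim that
\begin{equation}\label{eq:osc}
  \int|1-b|\dd\nu_0\gtrsim M .
\end{equation}
To prove this, we use $\Hh$ in one dimension with $\tau=h$. By \eqref{eq:alpha},
$J_3^*/J_3=e^{W_0(x)-W_0(z)}$, where $W_0=(1-\theta)f_0-\Hh(\theta f_0)$. Consequently,
\[
  \log b=\frac{1-\theta}2f_0+\frac12\Hh V_1-\Hh V_2,\qquad
  V_1=\theta f_0,\qquad V_2=\frac{1+\theta}2f_0-\frac12\Hh V_1 .
\]
The variance of $\Gamma^{V_1}_x$ lies in $[(\gamma+L)^{-1},\gamma^{-1}]$, so
$0\le(\Hh V_1)''\le\min\{\gamma,L\}$. Both potentials $V=V_1,V_2$ therefore satisfy
$|V''|\le L$ and $V''\ge-\gamma/2$. Thus the law of $Z\sim\Gamma^V_x$ is
$\gamma/2$-strongly log-concave, whatever the value of $\gamma$. We differentiate
$(\Hh V)'(x)=\E V'(Z)$ twice, and apply Cauchy--Schwarz and the Poincar\'e inequality:
\[
  |(\Hh V)'''(x)|=\gamma^2\big|\Cov\big(V'(Z),(Z-\E Z)^2\big)\big|
  \le\gamma^2\cdot L\sqrt{2/\gamma}\cdot\frac4\gamma\le6L\sqrt\gamma .
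\]

Let $r\le4/\omega_0$ be half the period of the cosine. Consider the third forward
difference of $\log b$ at $x$, with step $r$. The quadratic part of $f_0$ contributes
nothing. The cosine contributes
$4(1-\theta)\varepsilon|\cos(\omega_0x)|\ge\varepsilon|\cos(\omega_0x)|$ in absolute
value. The remaining terms contribute at most
$9L\sqrt\gamma\,r^3\lesssim\varepsilon/\sqrt{C_0}$, which is below $\varepsilon/4$ for
large $C_0$.

So if $|\cos(\omega_0x)|\ge1/2$, then at one of the points $x,x+r,x+2r,x+3r$ we have
$|\log b|\ge\varepsilon/32$, and hence $|1-b|\ge\varepsilon/64$. Such $x$ occupy at
least a third of $[0,4/\sqrt L]$. The density of $\nu_0$ is $\gtrsim\sqrt L$ on
$[0,16/\sqrt L]$. Integration over $x$ proves \eqref{eq:osc}.

By Jensen's inequality and \eqref{eq:osc},
\[
  2(1-\mc A)=\E_{J_3}\Big(1-\sqrt{J_3^*/J_3}\Big)^2\ge\int(1-b)^2\dd\nu_0\gtrsim M^2 .
\]
Inserting this into \eqref{eq:E2} gives
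\begin{equation}\label{eq:E3}
  \mc E\lesssim\kappa^{-1}Me^{-cdM^2}\lesssim(\kappa\sqrt d)^{-1}.
\end{equation}

\paragraph{The warmness term.}
We keep the same instance. The last term is the largest only if
$\ell\ge\log^2(\kappa d)\ge5$. Let $C_2$ be a large universal constant. If
$M\le C_2\log(\kappa d)/\sqrt{d\ell}$, the first bound in \eqref{eq:E3} suffices.
Otherwise, we construct a start from which the chain is stuck. Put
\[
  q=\sqrt{\ell/d},\qquad G_0=\frac{1+q\one\{b<1\}}{1+q\,\nu_0(b<1)},\qquad
  G(x)=\prod_{i=3}^dG_0(x_i).
\]
Then $G\Pi$ is a probability measure, and $\E_\Pi G^2\le(1+q^2/4)^d\le e^{\ell/4}$.
Since $\int(1-b)\dd\nu_0\ge0$,
\[
  \int G_0(1-b)\dd\nu_0\ge\frac q4\int|1-b|\dd\nu_0\gtrsim qM .
\]
The probability $\bar\alpha(x)$ of accepting a move from $x$ is at most
$\prod_ib_i(x_i)$. For large $C_2$, therefore,
\[
  \E_\Pi[G\bar\alpha]\le e^{-cM\sqrt{d\ell}}\le(\kappa d)^{-2}.
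\]
The set $\{\bar\alpha\le2(\kappa d)^{-2}\}$ thus has mass at least $1/2$ under $G\Pi$.
By Cauchy--Schwarz, its $\Pi$-mass is at least
$\frac14e^{-\ell/4}\ge8e^{-\ell}=4\delta/\beta$.

Choose a subset $S$ of this set with $\Pi(S)=4\delta/\beta$. Let
$\mathrm d\mu/\mathrm d\Pi$ equal $\beta$ on $S$ and be constant elsewhere, so that
$\mu$ is $\beta$-warm. A chain started in $S$ stays put for $n\le(\kappa d)^2/8$ steps
with probability at least $3/4$. For such $n$,
\[
  T^n\mu(S)-\Pi(S)\ge3\delta-2\delta=\delta .
\]
Hence $t_\delta(\mu)\ge(\kappa d)^2/8\gtrsim\kappa\sqrt{d\ell}\,\log(1/\delta)$, where
we used $\ell\le d$. This completes the proof of \eqref{eq:lower}.

\paragraph{An exact surrogate.}
If $\theta=1/2$ and $\chi<\kappa$, only the last two terms matter. Take $g=f$, with the
oscillating $f_0$. Then \eqref{eq:E1} gives
$\mc E\le\min\{\lambda h,2\}e^{-c'dM^2}$ for a universal $c'>0$. For $Lh\le1$ this is
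\eqref{eq:E3}. For $Lh>1$ it implies \eqref{eq:E3} as soon as $\kappa\le e^{c'd/2}$. The
rest of the argument is unchanged. \qed

\subsection{Proof of Proposition~\ref{prp:oracle}}

We show that with few queries the output must remain correlated with the initial
point, whereas accuracy from all warm starts forbids this.

Rescale so that $\lambda=1$, and put $n=\min\{\chi,d\}$. We may assume that $n$ exceeds
a large universal constant. Let $[\,\cdot\,]$ clip each coordinate to $[-M,M]$, where
$M\ge1$ is a universal constant such that $\E(\xi_1-[\xi_1])^2\le10^{-5}$ for
$\xi_1\sim\mc N(0,1)$. Set $\delta_0=10^{-3}M^{-2}$ and $v=10^{-4}n/d$. Suppose, for a
contradiction, that $k+1\le\delta_0vd/576$.

Draw $a\sim\mc N(0,v\mathbb I)$, and give the algorithm $X=a+\xi$, with
$\xi\sim\mc N(0,\mathbb I)$ independent of $a$. Write its output as $O=a+\xi'$. For each
admissible $a$, the law of $\xi'$ is within $\delta_0$ of $\mc N(0,\mathbb I)$. By
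Chebyshev's inequality, the following hold together with probability at least
$1-2\delta_0$:
\begin{gather*}
  vd/2\le|a|^2\le2vd,\qquad|\ip{a,\xi'}|\le vd/8,\\
  |\xi|,|\xi'|\le2\sqrt d,\qquad|\xi-[\xi]|,\ |\xi'-[\xi']|\le\sqrt d/100 .
\end{gather*}

We have $a=\frac v{1+v}X+\zeta$, where $\zeta\sim\mc N(0,\frac v{1+v}\mathbb I)$ is
independent of $X$. Each query reveals one linear functional of $\zeta$. Orthonormalise
the query points, followed by $O$, in the order of their appearance. Given the past,
the component of $\zeta$ along each new direction is a centred Gaussian with variance
at most $v$. The projection of $\zeta$ onto their span thus has mean square at most
$(k+1)v$. With probability at least $1-\delta_0$, its norm is at most $v\sqrt d/24$.

On the intersection of these events, $|O|\le3\sqrt d$ and $|\ip{\zeta,O}|\le vd/8$.
Therefore
\[
  \frac v{1+v}\ip{X,O}=|a|^2+\ip{a,\xi'}-\ip{\zeta,O}\ge\frac{vd}4 ,
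\]
so $\ip{X,O}\ge d/4$. Also $|X-[\xi]|$ and $|O-[\xi']|$ are at most $\sqrt d/40$, so
$\ip{[\xi],[\xi']}\ge d/8$. It follows that
\begin{equation}\label{eq:corr}
  \E\ip{[\xi],[\xi']}\ge(1-3\delta_0)\,d/8-3\delta_0M^2d\ge d/10 .
\end{equation}

On the other hand, fix an admissible $a$ and a coordinate $i$. Both measures
$(1\pm[x_i-a_i]/M)\Pi$ are $2$-warm. From either start, the mean of $[\xi'_i]$ is at
most $2M\delta_0$ in absolute value. Subtracting the two means gives
$\E\big([\xi_i][\xi'_i]\mid a\big)\le2M^2\delta_0$. Inadmissible $a$ have probability at
most $\delta_0$. Hence the left side of \eqref{eq:corr} is at most
$3M^2\delta_0d<d/10$, a contradiction. \qed

\appendix
\section{Technical Auxiliary Results}\label{app}

The following tail estimate is standard. We include the proof to fix the constants.

\begin{lemma}\label{lem:tail}
Let $f$ be $\lambda$-strongly convex and $L$-smooth, and let $D\ge d$. The set
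$\Omega_D=\mathbb B(x^\star,3\sqrt{D/\lambda})\cap\{f\le f(x^\star)+12D\}$ is convex. It
satisfies $\Pi(\Omega_D^{\mathrm c})\le\frac12e^{-2D}$, and $|\nabla f|^2\le24LD$ on it.
\end{lemma}

\begin{proof}
Assume that $x^\star=0$ and $f(0)=0$. Convexity of the set is clear, and the gradient
bound follows from $|\nabla f|^2\le2Lf$. The function $f-\frac\lambda2|\cdot|^2$ is
non-decreasing along rays from the origin. So for $X\sim\Pi$, the variable
$\lambda|X|^2$ is stochastically dominated by a chi-squared variable with $d$ degrees of
freedom. In particular, $\E e^{4\lambda|X|^2/9}\le3^d$. From $f(x/2)\le f(x)/2$ we also
get $\E e^{f(X)/2}\le2^d$. Markov's inequality gives
\[
  \Pi(\Omega_D^{\mathrm c})\le3^de^{-4D}+2^de^{-6D}
  \le(3e^{-2}+2e^{-4})\,e^{-2D}\le\tfrac12e^{-2D}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:root}]
Let $\mc P_x$ be the law of the root chain after $n$ steps, and let $\tilde T$ be the
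resulting outer chain. Its transition measure at $x$ is within $\tv{\mc P_x-\Pi_x}$ of
$\mc T_x$. As in \cite[Lemma A.1]{KS26}, we exchange one step at a time and use
$T^k\mu\le\beta\Pi$ to get
\begin{equation}\label{eq:pert}
  \tv{\tilde T^N\mu-T^N\mu}\le N\sup_{x\in\Omega_{D'}}\tv{\mc P_x-\Pi_x}
  +\beta N\,\Pi(\Omega_{D'}^{\mathrm c}).
\end{equation}
By Lemma~\ref{lem:tail}, the second term is at most $\frac12\beta e^{-\ell}=\delta/4$.

The potential of $\Pi_x$ has curvature between $\gamma-L$ and $\gamma+L$, so
$\tilde\kappa\le3/2$. Its gradient at $x$ is $\theta\nabla g(x)$. The corresponding
quadratic bounds show that the Gaussian start is $\beta_x$-warm, with
\[
  \beta_x\le\Big(\frac{2(\gamma+L)}{\gamma-L}\Big)^{d/2}
  \exp\Big(\frac{\theta^2|\nabla g(x)|^2}{\gamma-L}\Big).
\]
On $\Omega_{D'}$ we have $|\nabla g|\le\sqrt{24LD'}+\eta'$, and hence
$\log\beta_x\lesssim D'+\theta^2\eta'^2/\gamma$. The stated length $n$ therefore
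achieves accuracy $\delta/(8N)$ on this set. So the right side of \eqref{eq:pert} is at
most $3\delta/8$. The proof of Theorem~\ref{thm:upper} gave
$\tv{T^N\mu-\Pi}<5\delta/8$, and the mixing bound follows.

If $N\le e^D$, then $D'=D$ and $\theta^2\eta'^2\le\gamma$. The general bound on $\eta'$
holds because $f-g$ is $2L$-smooth.
\end{proof}

\end{document}
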